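\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed,cite,enumerate}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\bv}{\mathbf{v}}

\begin{document}

\begin{center}
{\large\bf The $A_b$ parameter from a forbidden Z polarization at LHC}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The lepton asymmetry in bottom-Z production at LHC equals the LEP asymmetry $A_{FB}^b$ times a factor $k$, so far computed numerically from parton densities. We construct an asymmetry in the same process with $k=1$ at leading order, for arbitrary parton densities, scales and jet cuts. It uses a Z polarization that a quark of given helicity cannot emit. At next-to-leading order the virtual correction, axial triangle included, is obtained in closed form and removed by a change of the event weights. The real correction is an absolutely convergent tree-level integral, which vanishes as a power under a radiation veto. If the second bottom quark is also tagged, the construction gives a lower bound on $A_b$, valid for the non-singlet contribution to all orders. At large rapidity separation the bound is saturated, up to an $O(\alpha_s)$ term whose squared matrix element is a constant.
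\end{abstract}

\bigskip
{\bf 1. Introduction}
\medskip

Parity violation in the coupling of a fermion $f$ to the Z is described by
\begin{equation}
A_f=\frac{g_{Lf}^2-g_{Rf}^2}{g_{Lf}^2+g_{Rf}^2}~.
\end{equation}
A polarized electron beam gives direct access to $A_b$ \cite{Blondel}, while unpolarized beams measure the product
\begin{equation}
A_{FB}^b=\frac34\,A_lA_b~.
\end{equation}
The LEP result, $0.0992\pm0.0016$ \cite{LEP}, still lies two to three standard deviations below the Standard Model value.

The same product can be reached in hadron collisions, from the direction of the lepton relative to a charge-tagged bottom jet in the Z rest frame \cite{AAT}. After a study of the Z polarization in this process \cite{B12}, Beccaria, Macorini, Panizzo and Verzegnassi \cite{BMPV} showed that at leading order (LO)
\begin{equation}\label{old}
A_{FB}^{b,LHC}=k\,A_{FB}^b~.
\end{equation}
They found $k=-0.37$ by simulation, with variations of about one percent under changes of the scale or of the parton densities (PDFs). A numerical calculation at next-to-leading order (NLO) had found that QCD corrections are important for bottom-tagged asymmetries \cite{AAP}.

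Later proposals use asymmetries of $b\bar b$ pairs \cite{Gauld}, or $b\bar b\,l^+l^-$ events on and off the Z peak \cite{BQ}. They also rely on a numerical prediction of the production process. The strongest projected LHC constraint is indirect and assumes that dimension-six operators relate $Zb\bar b$ to $Zhb\bar b$ \cite{Dermisek}. For $e^+e^-$ collisions, a formulation in terms of flavour flux has recently been given \cite{LM}.

Our aim is to eliminate the hadronic factor in eq.~\eqref{old}. We divide a parity-odd lepton moment by a parity-even one chosen so that the dynamics cancels. The resulting relation is similar in spirit to that of Lam and Tung \cite{LT}. We use the known description of the Z as a mixture of states polarized along quark directions \cite{Peng,BernW}, and known helicity amplitudes \cite{BG,BDK,Garland,HKY}. To our knowledge the observables below, and their properties, are new.

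Section 2 derives a selection rule and its LO consequences. Section 3 treats the QCD corrections. Section 4 considers a second asymmetry, for events with two tagged quarks, and Section 5 discusses what the two measurements would indicate.

\bigskip
{\bf 2. Helicity amplitudes and the forbidden polarization}
\medskip

We keep only Z exchange at lowest electroweak order, and take all quarks except the top to be massless. Let $q$ be the momentum of the lepton pair, with $q^2=Q^2$, and $p_b$ that of the tagged quark. We set $\eta=+1$ for a $b$ and $\eta=-1$ for a $\bar b$. In the Z rest frame $p_b=E(1,\bn)$, and the negative lepton has direction $\bl$.

To each event we attach a four-vector $v$, built from $q$ and the hadronic momenta, with components $(v^0,\bv)$ in that frame. We define
\begin{equation}\label{weights}
\nu=\bl\cdot(\bv-v^0\bn)~,\qquad
d=v^0+3\,\bn\cdot\bv-10\,(\bl\cdot\bn)(\bl\cdot\bv)~,
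\end{equation}
and the ratio of event averages
\begin{equation}\label{Av}
A[v]=\frac32\,\frac{\la\eta\,\nu\ra}{\la d\ra}~.
\end{equation}
The selection and the rule for $v$ are assumed symmetric under reflection in a plane containing the beams. For the moment the leptons cover the full solid angle.

We call \emph{non-singlet} the graphs in which the Z is attached to the quark line ending on the tagged quark. With one tag, the other (\emph{singlet}) graphs begin at NLO. Let $J^\mu$ be the non-singlet current for a tagged quark of negative helicity, with the Z coupling removed. Our spinors satisfy $\la ij\ra[ji]=s_{ij}=2p_i\cdot p_j$. For a future-pointing lightlike $v$ we introduce
\begin{equation}\label{FG}
z^\mu=\la b|\gamma^\mu|v]~,\quad \bar z^\mu=\la v|\gamma^\mu|b]~,\qquad
F=\frac{\sum|z\cdot J|^2}{2E}~,\quad G=\frac{\sum|\bar z\cdot J|^2}{2E}~,
\end{equation}
with sums over colours and the remaining helicities. Both $F$ and $G$ are linear in $v$, and this defines them for every real $v$.

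To relate them to the lepton moments, take a Z with spin $-1$ along a unit vector $\bmm$. Its decay distribution is $\frac{3}{16\pi}[1+(\bmm\cdot\bl)^2+2A_l\,\bmm\cdot\bl]$, so that
\[
\la l_i\ra=\tfrac12A_l\,m_i~,\qquad \la l_il_j\ra=\tfrac1{10}(3\delta_{ij}+m_im_j)~.
\]
The unit current that produces this state is $\la\bar m|\gamma^\mu|m]/\sqrt8$, where $m,\bar m=(1,\pm\bmm)$. The Fierz identity gives
\[
F=(1+\bmm\cdot\bn)(v^0-\bmm\cdot\bv)~,\qquad G=(1-\bmm\cdot\bn)(v^0+\bmm\cdot\bv)~.
\]
Hence the angular integrals of $d$ and $\nu$ are $\frac12(G+F)$ and $\frac14A_l(G-F)$. The projectors on these states span all Hermitian $3\times3$ matrices, so the two relations hold for any current.

Helicity is conserved along the tagged line. A $b$ of negative helicity therefore carries the coupling $g_L\equiv g_{Lb}$, and one of positive helicity carries $g_R\equiv g_{Rb}$. For a $\bar b$ the couplings are exchanged. A reflection reverses the helicity and interchanges $F$ and $G$. The non-singlet contribution thus obeys, to all orders in QCD,
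\begin{equation}\label{master}
A[v]=k[v]\,A_{FB}^b~,\qquad k[v]=\frac{\int(G-F)}{\int(G+F)}~,
\end{equation}
where $\int$ includes PDFs, flux, phase space and hadronic cuts. The task is to make $\int F$ vanish.

Let $a$ be the other end of the quark line, with all momenta outgoing. From $\slashed z=2(|b\ra[v|+|v]\la b|)$ we have
\begin{equation}\label{null}
\la b|\slashed z=0~,\qquad \slashed z|a]=2|b\ra[va]~.
\end{equation}
Suppose that a single gluon, real or virtual, is attached to the line, with momentum $p_g$ and polarization or current $\epsilon$. The graph with the Z next to $b$ vanishes. The other gives, without colour factors and couplings,
\begin{equation}\label{rule}
z\cdot J=2\,\frac{\la b|\slashed\epsilon\,\slashed p_g|b\ra}{(p_b+p_g)^2}\,[va]~.
\end{equation}
This is the selection rule: the polarization $z$ cannot be emitted when $v$ points along the other end of the quark line.

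For a real gluon of helicity $\pm$, the Born currents are \cite{BG}
\begin{equation}\label{born}
J_+^\mu=\sqrt2\,\frac{\la b|\gamma^\mu\slashed q|b\ra}{\la bg\ra\la ag\ra}~,\qquad
J_-^\mu=\sqrt2\,\frac{[a|\gamma^\mu\slashed q|a]}{[ag][bg]}~.
\end{equation}
They give $z\cdot J_+=0$ and $z\cdot J_-=2\sqrt2\,[va]\la bg\ra/[gb]$, where the last ratio is a pure phase.

We now take $b(p_1)\,g(p_2)\to bZ$, so that $p_a=-p_1$ and $p_g=-p_2$. With $\hat\theta$ the partonic scattering angle, put
\[
\rho=\frac{\hat s}{Q^2}~,\qquad u_{1,2}=\frac{2p_{1,2}\cdot p_b}{Q^2}=\frac{\rho-1}{2}(1\mp\cos\hat\theta)~.
\]
Using $2p_b\cdot q=(\rho-1)Q^2$ and $2p_1\cdot q=(1+u_2)Q^2$ we find
\begin{align}
F_0&=\frac{8}{E}\,v\cdot p_1~,\label{F0}\\
G_0&=\frac{8}{E\rho u_2}\Big\{(\rho-1)^2\,v\cdot p_b+u_1\big[(1+u_2)\,v\cdot q-v\cdot p_1\big]\Big\}~.\label{G0}
\end{align}

One does not know which proton supplied the quark. However, a vector transverse to the beams annihilates eq.~\eqref{F0} in both cases. Let $v_\perp$ be the unit transverse vector opposite to the transverse momentum of the tagged quark, whose magnitude is $p_T$. Then $F_0=0$ and
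\begin{equation}\label{UB}
G_0=UB~,\qquad U=\frac{8p_T}{E\rho u_2}~,\qquad B=(\rho-1)^2-u_1(1+u_2)~.
\end{equation}
Since $u_1(1+u_2)=u_1(\rho-u_1)\le\rho^2/4$, the denominator of eq.~\eqref{master} is positive for $\rho>2$. A cut $p_T>Q/\sqrt8\simeq32$ GeV ensures this. We conclude that at LO
\begin{equation}\label{main0}
A[v_\perp]=A_{FB}^b
\end{equation}
in every bin of the hadronic variables, whatever the PDFs and the scales.

Eq.~\eqref{F0} also fixes the constant in eq.~\eqref{old}. Let $v$ be purely spatial in the partonic centre of mass frame, along the jet, with length $\sqrt\rho$. In the Z frame $v=\frac12(\rho-1,(\rho+1)\bn)$. Then $\nu=\bl\cdot\bn\equiv\cos\theta$, and $\frac32\la\eta\nu\ra=A_{FB}^{b,LHC}$.

At fixed $p_1,p_2$ we now have $F_0\propto\cos\hat\theta$. Its integral vanishes if the cuts and the scale choice are even in $\cos\hat\theta$. For the cuts this is enforced by requiring that the reflected configuration pass them too. The constant is then $\la d\ra$:
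\begin{align}
k&=\big\la(1+\rho)(2-5\cos^2\theta)-1\big\ra\nonumber\\
&=\left\la\frac{2\rho(\rho+1)\sin^2\hat\theta}{4[1+(\rho-1)^2]+(\rho-1)(\rho+3)\sin^2\hat\theta}-1\right\ra~.\label{kmeas}
\end{align}
For the second line, note that $2-5\cos^2\theta$ projects on the longitudinal rate, which is $F_0/2E=8u_1/(\rho-1)^2$ evaluated at $v=p_b$. The total rate is $4[(1+u_2)^2+(\rho-1)^2]/\rho u_2$. Both are symmetrized in $u_1\leftrightarrow u_2$ before taking the ratio. Thus $k$ is an average over the observed events, and no PDF is needed.

Lepton cuts can be included exactly. For a fixed hadronic state, the lepton distribution is a combination of the nine real spherical harmonics $Y_\alpha$ of degree at most two. If the lepton efficiency $\varepsilon(\bl)$ is nonzero on some solid angle, the matrix $\Gamma_{\alpha\beta}=\int d\Omega\,\varepsilon\,Y_\alpha Y_\beta$ is positive definite. In the weights one replaces $Y_\alpha$ by $\sum_\beta(\Gamma^{-1})_{\alpha\beta}Y_\beta$. Sums over accepted events then have the same expectation values as the original sums over all lepton directions.

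\bigskip
{\bf 3. The QCD corrections in single bottom-Z production}
\medskip

Since $F_0=0$ for $v_\perp$, the NLO value of $k$ needs only the Born denominator. All collinear counterterms in $\int F$ are proportional to $F_0$ and vanish.

We start from the virtual graphs. Let $j_\perp^\mu$ be the part of $\la b|\gamma^\mu|a]$ orthogonal to $q$, and define
\[
W_+^\mu=\frac{\sqrt2\,\la ab\ra}{\la bg\ra\la ag\ra}\,j_\perp^\mu~,\qquad
W_-^\mu=\frac{\sqrt2\,[ba]}{[ag][bg]}\,j_\perp^\mu~.
\]
For positive gluon helicity set $(r,s,t)=(s_{bg},s_{ag},s_{ab})/Q^2$ and $w=L\cdot W_+/L\cdot J_+$, where $L$ is the lepton current. The one-loop amplitude of Ref.~\cite{BDK}, Appendix IV (see also \cite{Garland}), divided by the Born one, is $\frac{\alpha_s}{4\pi}(NR_1-R_2/N)$ with $N=3$. Up to terms independent of $w$, and with $Y=1-r+w$,
\begin{align*}
R_1&=wL_0(r)-\tfrac12w^2L_1(r)~,\\
R_2&=-\frac{(t+w)^2}{s^2}\,\mathrm{Ls}+\Big(2Y-\frac{Y^2}{s}\Big)L_0(r)-\tfrac12Y^2L_1(r)\\
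&\quad-(t+w)(1+w)L_1(t)-\frac{(t+w)Y}{s}L_0(t)~.
\end{align*}
Here
\begin{gather*}
L_0(x)=\frac{\ln x}{1-x}~,\qquad L_1(x)=\frac{L_0(x)+1}{1-x}~,\\
\mathrm{Ls}=\mathrm{Li}_2(1-r)+\mathrm{Li}_2(1-t)+\ln r\ln t-\frac{\pi^2}{6}~.
\end{gather*}
The powers $w^0,w^1,w^2$ correspond to currents proportional to $J_+,W_+,J_-$. All poles and scale logarithms multiply the first. Using $r+s+t=1$, the coefficient of $W_+$ is
\begin{equation}\label{f}
f=\frac{\alpha_s}{4\pi}\left\{\Big(N+\frac1N\Big)L_0(r)+\frac2N\left[L_1(t)+\frac ts\Big(\frac{\mathrm{Ls}}{s}+L_0(r)+L_0(t)\Big)\right]\right\}.
\end{equation}
The other gluon helicity follows from $+\leftrightarrow-$ and $r\leftrightarrow s$.

Because $z\cdot J_+=0$ and $F_0=0$, only the interference of $J_-$ with $fW_-$ contributes to $F$. There $f$ is evaluated at $(r,s,t)=(\rho,-u_2,-u_1)$.

The remaining virtual graph is the $Zgg$ triangle \cite{HKY,BDK}. We take opposite axial couplings within each quark doublet and neglect $O(m_t^{-4})$. The left-handed current becomes $g_LJ+(g_L-g_R)T$, with
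\begin{gather}
T_+=\rho\,h\,(J_++W_+)~,\qquad T_-=-u_2\,h\,(J_-+W_-)~,\label{T}\\
h=\frac{\alpha_s}{4\pi}\Big[L_1(-u_1)-\frac{Q^2}{12m_t^2}\Big]~.\nonumber
\end{gather}
The right-handed current is the mirror image of $g_RJ-(g_L-g_R)T$.

Write $F(J,J')$ and $G(J,J')$ for the real bilinear forms associated with eq.~\eqref{FG}, and let $F_T=\sum_\pm F(J_\pm,T_\pm)$, $G_T=\sum_\pm G(J_\pm,T_\pm)$. The triangle adds $2(G_T-F_T)$ to the numerator of $k[v]$, and $2(1+\chi)(G_T+F_T)$ to its denominator. Here $\chi=-2g_Lg_R/(g_L^2+g_R^2)$, so that $\chi^2=1-A_b^2$. To NLO accuracy, therefore,
\begin{equation}\label{defect}
k-1=\frac{\int\mathcal D}{\int G_0}~,\qquad \mathcal D=-2F-4F_T-2\chi(F_T+G_T)~,
\end{equation}
apart from the singlet tree graphs treated below.

The Fierz identity gives, for lightlike $v$,
\begin{gather}
\frac{z\cdot W_-}{z\cdot J_-}=\frac{[ab]\la b|\slashed q|v]}{2Q^2[av]}~,\qquad
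\frac{\bar z\cdot W_-}{\bar z\cdot J_-}=\frac{p_b\cdot q}{Q^2}+\frac{\la v|\slashed p_b|a]}{2\la v|\slashed q|a]}~,\nonumber\\
\frac{\bar z\cdot W_+}{\bar z\cdot J_+}=\frac{s_{ab}}{4p_b\cdot q}-\frac{\la v|\slashed q\slashed p_a|b\ra}{2Q^2\la bv\ra}~.\label{ratios}
\end{gather}
Multiplied by the squared Born projections, these become traces linear in $v$. They are real for $v$ in the production plane. At $v=v_\perp$, in units of $U$,
\begin{align*}
F(J_-,W_-)&=-\tfrac14\rho^2u_2~,\\
G(J_+,J_+)&=(\rho-1)^2~,\qquad G(J_-,J_-)=-u_1(1+u_2)~,\\
G(J_+,W_+)&=\tfrac14(\rho-1)\big[(\rho-1)(u_1-u_2-1)-2u_1\big]~,\\
G(J_-,W_-)&=-\tfrac14u_1\big[(2\rho-3)(1+u_2)+u_1\big]~.
\end{align*}
The whole virtual correction is thus $\mathcal D=U\delta$, where
\begin{align}
\delta(u_1,u_2)={}&\rho^2u_2\,\re f-\rho^2u_2^2\,\re h\label{delta}\\
&-\frac{\chi\rho}{2}\Big[\rho u_2^2+(\rho-1)(4u_2+\rho u_1-\rho u_2)+u_1u_2(3+2u_2)\Big]\re h~.\nonumber
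\end{align}
As an example take $\rho=3$ and $u_1=u_2=1$, that is $p_T\simeq53$ GeV, with $\alpha_s=0.118$ and the Standard Model value $\chi=0.356$. Then $\delta/B\simeq-0.10$, of which $-0.04$ comes from the triangle.

This correction can be cancelled separately for the two choices of the proton supplying the quark. We tilt the vector to
\begin{equation}\label{tilt}
v_*=v_\perp+\frac{p_T}{\rho^2Q^2}\left[\frac{\delta(u_1,u_2)}{u_2}\,p_2+\frac{\delta(u_2,u_1)}{u_1}\,p_1\right],
\end{equation}
with the two-body kinematics reconstructed from the Z and the jet. By eq.~\eqref{F0}, the added term contributes $-2F_0=-U\delta$ to $\mathcal D$. The parameter $\chi$ is to be taken at the couplings being tested.

We turn to real radiation. Let $M(i,j)$ be the coefficient of the colour matrix $T^iT^j$ in $z\cdot J$, for two gluons with $i$ next to $b$. For equal helicities the currents are, up to a sign \cite{BG},
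\begin{equation}\label{mhv}
J^\mu_{++}=\frac{2\la b|\gamma^\mu\slashed q|b\ra}{\la bi\ra\la ij\ra\la ja\ra}~,\qquad
J^\mu_{--}=\frac{2[a|\gamma^\mu\slashed q|a]}{[bi][ij][ja]}~.
\end{equation}
Hence $M(i^+,j^+)=0$ and $M(i^-,j^-)\propto[va]$.

For $i^-,j^+$ we take $p_j$ and $p_b$ as the respective reference momenta. Then neither the Z nor gluon $j$ can be next to $b$. Three graphs remain: those with vertex orders $(i,j,Z)$ and $(i,Z,j)$, and the three-gluon graph. They are, in this order,
\[
\frac{4\la bi\ra^2[ij][va]}{\la bj\ra[ib]\,s_{bij}}~,\qquad
-\frac{4\la bi\ra[v|\slashed p_a+\slashed p_j|b\ra}{\la bj\ra[ib]\la aj\ra}~,\qquad
-\frac{4\la bi\ra^3[va]}{\la bj\ra\la ij\ra\,s_{bij}}~,
\]
with $s_{bij}=(q+p_a)^2$. The last also enters the opposite colour order, with reversed sign. The Schouten identity gives
\begin{align}
M(i^-,j^+)&=\frac{4\la bi\ra}{[ib]}\left\{\frac{[vj]}{\la aj\ra}+\frac{[va]}{\la ij\ra}\left(\frac{\la bi\ra[jb]}{s_{bij}}-\frac{\la ai\ra}{\la aj\ra}\right)\right\},\nonumber\\
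M(j^+,i^-)&=\frac{4\la bi\ra^3[va]}{\la bj\ra\la ij\ra\,s_{bij}}~.\label{nmhv}
\end{align}
These formulas cover $bg\to bgZ$ and $gg\to b\bar bZ$. The non-singlet four-quark graphs are given by eq.~\eqref{rule}.

We now show that these terms need no infrared subtraction. We require the tagged quark to lie above a $p_T$ threshold and within a finite rapidity range. Let parton 4 be the untagged one, with transverse momentum $\kappa$ and rapidity--azimuth distance $R$ from the tagged quark. Put $\bar R=\min(R,1)$, and let $C$ denote constants that depend on the cuts and the collider energy.

The only denominators that can vanish are $\la41\ra$, $\la42\ra$, $\la4b\ra$ and their conjugates. We have
\[
|\la41\ra\la42\ra|=\kappa\sqrt{\hat s}~,\qquad |\la4b\ra|^2=2\kappa p_T(\cosh\Delta y-\cos\Delta\phi)~,
\]
and $|\la41\ra|^2,|\la42\ra|^2\ge\kappa e^{-|\Delta y|}/C$. The product of any two different ones is therefore at least $\kappa\bar R/C$ in modulus.

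It follows that each two-gluon amplitude has the form $\alpha[va]+\beta[vj]$, with $|\beta|\le4/|\la aj\ra|$ and $|\alpha|\le C/(\kappa\bar R)$. In the $gg$ channel $\la4b\ra$ does not occur, and $|\alpha|\le C/\kappa$. Three kinds of terms appear in $F$:
\begin{itemize}
\item Terms quadratic in $\alpha$ carry $v_\perp\cdot p_a$. This vanishes for $bg$ and is at most $\kappa$ for $gg$.
\item Terms quadratic in $\beta$ carry $v_\perp\cdot p_j$, which is at most $\kappa$, while $|\beta|\le C/\kappa$.
\item Mixed terms carry $\la j|\slashed v_\perp|a]$. Its modulus is $|\la aj\ra|$, because $a$ or $j$ lies along a beam. These terms are at most $C|\alpha|$.
\end{itemize}
In all cases
\begin{equation}\label{bound}
|\mathcal D|\le\frac{C}{\kappa\bar R}~.
\end{equation}

The four-quark channels obey the same bound. A non-singlet graph with $a$ incoming is of order $1/|\la41\ra|$ or $1/|\la42\ra|$, and its square drops out of $F$ by eq.~\eqref{rule}. The interference of two such graphs, for identical quarks, is of order $1/\kappa$. All other graphs, singlet ones included, are bounded, except for $g^*\to b\bar b$ with the Z on the other line, which is of order $1/|\la4b\ra|$. For this graph the bound holds once we reject events with both $b$ and $\bar b$ inside a jet of fixed radius.

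The phase-space measure is $\kappa\,d\kappa\,dy\,d\phi$, and the rapidity range grows only as $\ln(1/\kappa)$. The real correction therefore converges absolutely in four dimensions. If partons with $\kappa>\kappa_0$ and $R>R_0$ are vetoed, integration of eq.~\eqref{bound} gives our main result:
\begin{equation}\label{main1}
A[v_*]=A_{FB}^b\left[1+O\Big(\alpha_s\frac{\kappa_0}{Q}\ln\frac{Q}{\kappa_0}\Big)+O(\alpha_sR_0)+O(\alpha_s^2)\right]
\end{equation}
for arbitrary PDFs. Without a veto, the convergent real integral is the only $O(\alpha_s)$ term left.

The cancellation extends to higher orders if one assumes the standard leading-power factorization of exclusive one-jet production \cite{STW}, with an infrared-safe jet flavour \cite{BSZ}. The hard process has a single colour structure. The hadronic tensor is then the sum of two hard tensors, one for each choice of beam, multiplied by scalar factors that contain the PDFs and all soft and collinear radiation. For $v=v_\perp+\lambda_1p_1+\lambda_2p_2$, requiring $\mathcal D=0$ for both hard tensors gives two linear equations for $\lambda_{1,2}$. By eq.~\eqref{F0} their matrix is invertible at lowest order, so they can be solved order by order. The scalar factors, and with them all veto logarithms, drop out of $k$.

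\bigskip
{\bf 4. A second asymmetry in bottom-antibottom-Z production}
\medskip

Suppose now that both the $b$ and the $\bar b$ are seen, with directions $\bn$ and $\bar\bn$ in the Z frame. We choose $v=\bar v\equiv(1,\bar\bn)$. Since this vector is lightlike, $F$ and $G$ are sums of squared moduli. Eq.~\eqref{master} gives, for the non-singlet contribution,
\begin{equation}\label{ineq}
|A_{FB}^b|\ge|A[\bar v]|
\end{equation}
to all orders, for any PDFs and without a veto. Exchanging the two charges reverses $\nu$ and leaves $d$ unchanged. The bound therefore also holds with an uncalibrated charge tagger, provided its errors do not depend on the lepton direction or on the quark helicity.

To see how tight it is, put $v=p_a$ in the amplitudes above. Eq.~\eqref{rule} vanishes. Of the two-gluon amplitudes only
\begin{equation}\label{phase}
M(i^-,j^+)=4\,\frac{\la bi\ra}{[ib]}\,\frac{[aj]}{\la aj\ra}
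\end{equation}
survives, and it has constant modulus. Its two colour orders belong to different helicity states and do not interfere. With $C_F=4/3$,
\begin{equation}\label{flat}
\sum|z\cdot J|^2=32\,g_s^4C_F^2N
\end{equation}
everywhere in phase space.

For $gg\to b\bar bZ$ we bound $G$ from below by keeping only the currents \eqref{mhv}. Let $\xi_{a,b}=2p_{a,b}\cdot q/\hat s$, and let $\Delta y,\Delta\phi$ now separate the two quarks. We have
\begin{gather*}
s_{ab}=2p_{Ta}p_{Tb}(\cosh\Delta y-\cos\Delta\phi)~,\qquad |s_{bi}s_{ja}|=\hat s\,p_{Ta}p_{Tb}\,e^{\pm\Delta y}~,\\
|\bar z\cdot J_{--}|^2+|\bar z\cdot J_{++}|^2=\frac{16\,\hat s\,s_{ab}\,(\xi_a^2+\xi_b^2)}{|s_{bi}s_{ja}|}~.
\end{gather*}
The colour matrix of the two orders has smallest eigenvalue $\frac78C_F^2N$. Hence
\[
\frac GF\ge\Lambda\equiv\frac74(\xi_a^2+\xi_b^2)\cosh\Delta y\,(\cosh\Delta y-1)~.
\]
The $q\bar q$ channel has $F=0$. For any selection with $\Lambda\ge\Lambda_0$, the non-singlet LO result therefore satisfies
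\begin{equation}
1-\frac{2}{1+\Lambda_0}\le k[\bar v]\le1~.
\end{equation}
At fixed $\xi_{a,b}$, eq.~\eqref{ineq} is saturated as $e^{-2|\Delta y|}$.

When the $\bar b$ becomes collinear to a beam, the cross section factorizes onto processes with an incoming $b$ along $\bar v$. We neglect events with a second $b\bar b$ pair. The Born amplitude $z\cdot J$ now vanishes for both gluon helicities, so there is no non-singlet virtual correction at NLO. The non-singlet graphs of $bq\to bqZ$ drop out by eq.~\eqref{rule}. Only eq.~\eqref{flat}, for $bg\to bgZ$, remains. Writing $\bar v=\omega Ep_1$ and using eq.~\eqref{G0}, the complete non-singlet NLO correction is
\begin{equation}\label{volume}
1-k[\bar v]=32\pi\alpha_sC_F\,
\frac{\int d\mathcal L\,d\Phi_3\;\omega}
{\int d\mathcal L\,d\Phi_2\;\omega\,Q^2\,\dfrac{u_1}{\rho u_2}\big[(1+u_2)^2+(\rho-1)^2\big]}~.
\end{equation}
Here $d\mathcal L$ contains the parton luminosity and flux, and $d\Phi_n$ is the phase space within the cuts. The numerator is a weighted phase-space volume.

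For soft gluons $d\Phi_3=d\Phi_2\,d\kappa^2dy/16\pi^2$, so the correction falls quadratically with the veto. In this approximation, at the point considered in Section 3 and with $\kappa_0=20$ GeV, it is $2\times10^{-3}$ per unit of gluon rapidity.

In the same limit the singlet tree graphs again vanish with the veto. The triangle has $F_T=0$, and eqs.~\eqref{T}--\eqref{ratios} at $v=p_1$ give the local shift
\begin{equation}
\Delta k=\chi\,\rho u_2\,\frac{(1+u_2)(2+u_2)+(\rho-1)(\rho-2)}{(1+u_2)^2+(\rho-1)^2}\;\re h~,
\end{equation}
which is $5\times10^{-3}$ at that point.

\bigskip
{\bf 5. $A_b$ indications from the two asymmetries}
\medskip

The two observables answer different questions.
\begin{enumerate}[A)]
\item With one tagged quark, $A[v_*]$ can be compared directly with the LEP value of $A_{FB}^b$. Within the accuracy of eq.~\eqref{main1}, a departure from the Standard Model could not be attributed to the bottom PDF, to the choice of scales, or to soft and collinear radiation.
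\item With two tagged quarks, $A[\bar v]$ bounds $A_{FB}^b$ from below, once singlet terms are subtracted. This is the useful direction, since the LEP result is lower than the prediction. A value significantly above it would disfavour an anomalous $Zb\bar b$ coupling as its explanation.
\end{enumerate}

We have performed no simulation and quote no experimental reach. The real-emission integral for an inclusive sample has been shown to converge, but has not been evaluated. Away from $\hat\theta=\pi/2$ the analysing power of $v_\perp$ can be several times smaller than that of the jet axis, and the second asymmetry uses a smaller sample. As for eq.~\eqref{old}, a measurement also requires the charge mistag rate, background subtraction, and the corrections from photon exchange, electroweak loops and the bottom mass. A detector-level study is needed to weigh the statistical cost against the removal of the hadronic factor.

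\end{document}
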